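# Simple Lyapunov spectrum for divisible convex sets without strict convexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Foulon, Hubert and Matheus proved that Hölder equilibrium states of the Hilbert geodesic flow have simple Lyapunov spectrum when the divisible convex set is strictly convex and not an ellipsoid. We remove strict convexity. For every irreducible non-symmetric divisible convex set, an ergodic Hölder equilibrium state has simple spectrum as soon as it is hyperbolic. Every ergodic measure of nearly maximal entropy has simple spectrum, with a uniform gap. The flow has a physical measure with basin of full Lebesgue measure, and its spectrum is simple. Consequently the boundary has $n-1$ distinct regularity exponents at Lebesgue almost every point.

## 1. Introduction

Let $V=\mathbb R^{n+1}$, $n\ge2$. Let $\Omega\subset P(V)$ be a properly convex open set, with Hilbert metric $d$, and let $\mathcal C$ be a convex cone over it. Let $\Gamma\subset SL^\pm(V)$ be a discrete torsion-free group preserving $\mathcal C$ such that $M=\Omega/\Gamma$ is compact. The geodesic flow $\varphi_t$ on the bundle of directions $HM$ moves along projective lines at unit speed. We write $x_t\in\Omega$ for the footpoint at time $t$ of a lifted orbit, $h(\mu)$ for entropy, and $P(f)$ for pressure.

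The set $\Omega$ is *irreducible* if $\mathcal C$ is not a direct sum of two cones. It is *symmetric* if a semisimple group of projective automorphisms acts transitively on it.

Fix a relatively compact Borel fundamental domain $D\subset\Omega$. Define $\gamma_x\in\Gamma$ by $x\in\gamma_xD$, and put $g(x,y)=\gamma_x^{-1}\gamma_y$. Let $\sigma_0\ge\dots\ge\sigma_n$ denote singular values, and set
$$\kappa=(\log\sigma_0,\dots,\log\sigma_n),\qquad \Delta_i=\log(\sigma_{i-1}/\sigma_i)\quad(1\le i\le n).$$
For an ergodic invariant probability measure $\mu$, the limit
$$\lambda(\mu)=(\lambda_0,\dots,\lambda_n)=\lim_{t\to\infty}\kappa(g(x_0,x_t))/t$$
exists almost surely.

The flow need not be $C^1$, but its orbit foliation is smooth. Its transverse Lyapunov exponents are $\lambda_0-\lambda_i$ and $\lambda_n-\lambda_i$ for $1\le i\le n-1$ (see §2). Thus $\mu$ is *hyperbolic* if and only if $\lambda_0>\lambda_1$ and $\lambda_{n-1}>\lambda_n$. The spectrum, including the zero exponent along the flow, is *simple* if and only if $\lambda_0>\dots>\lambda_n$.

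### Previous results

If $\Omega$ is strictly convex, the flow is Anosov [B1]. If moreover $\Omega$ is not an ellipsoid, Foulon, Hubert and Matheus [FHM] proved that every Hölder equilibrium state has simple spectrum. Using work of Crampon [C2], they deduced that $\partial\Omega$ has $n-1$ distinct regularity exponents almost everywhere. Foulon and Kim [FK] describe the SRB measure, also in the strictly convex case.

In related settings, Bader and Furman [BF] prove simplicity for Zariski dense representations over Gibbs measures in negative curvature. Kim and Zimmer [KZ] construct measurable flag-valued boundary maps for Patterson–Sullivan systems, including those of Anosov and transverse groups.

Irreducible non-symmetric divisible sets that are not strictly convex exist in every dimension $n\ge3$ [B3, BV]. Their flows are not Anosov, so the Markov coding used in [FHM] is unavailable. Bray [Br] and Blayac [Bl1] developed the theory of the measure of maximal entropy for such sets. To my knowledge, its simplicity, the existence of a physical measure, and the almost everywhere regularity of the boundary were not known.

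### New results

A continuous function $f:HM\to\mathbb R$ has the *Bowen property* if, for every $R$, its integrals along two oriented segments of $\Omega$ with $R$-close endpoints differ by at most a constant $C(R)$. This follows from the usual Bowen property, by Lemma 1(a) below and moving the endpoints in small steps. Constants have it. So does every Hölder function when $\Omega$ is strictly convex.

**Theorem A.** *Let $\Omega$ be irreducible and not symmetric.*

1. *For an ergodic equilibrium state $\mu$ of a Hölder potential, the following are equivalent:*
   - *the spectrum of $\mu$ is simple;*
   - *$\mu$ is hyperbolic;*
   - *both endpoints of $\mu$-almost every geodesic are extreme points of $\overline\Omega$.*
2. *Let $f$ be continuous with the Bowen property. There is $\varepsilon>0$ such that every ergodic $\mu$ with $h(\mu)+\int f\,d\mu>P(f)-\varepsilon$ satisfies $\lambda_{i-1}-\lambda_i\ge\varepsilon$ for $1\le i\le n$.*

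A strictly convex set other than an ellipsoid is irreducible and not symmetric, and all its boundary points are extreme. So each part of Theorem A contains the main theorem of [FHM]. The hypothesis on $\Omega$ is optimal:

**Corollary B.** *Let $n\ge3$. If $\Omega$ is irreducible and not symmetric, every ergodic measure of maximal, or sufficiently nearly maximal, entropy has simple spectrum. For every other divisible $\Omega$, no ergodic measure has simple spectrum.*

Let $\nu$ be the normalized $(n-1)$-dimensional Hausdorff measure on $\partial\Omega$, in an affine chart where $\Omega$ is bounded.

**Theorem C.** *Let $\Omega$ be irreducible and not symmetric.*

1. *There are $\varepsilon>0$ and a set $X\subset\partial\Omega$ of Hausdorff dimension less than $n-1$ such that $\liminf_{t\to\infty}\Delta_i(g(x_0,x_t))/t\ge\varepsilon$ for all $i$ along every ray ending outside $X$. All non-extreme boundary points lie in $X$.*
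2. *The action of $\Gamma$ on $(\partial\Omega,\nu)$ is ergodic.*
3. *There is an ergodic measure $\mu_+$ such that the forward orbit of Lebesgue almost every point of $HM$ equidistributes to $\mu_+$. Its spectrum $\lambda$ is simple.*
4. *Put $\alpha_i=2/(\lambda_0-\lambda_i)$, so that $\infty>\alpha_1>\dots>\alpha_{n-1}>1$. At $\nu$-almost every $\xi$ there is a full flag $0=E_0\subset\dots\subset E_{n-1}=T_\xi\partial\Omega$ such that the function $\psi$ whose graph over $T_\xi\partial\Omega$ describes $\partial\Omega$ near $\xi$ satisfies*
$$\lim_{h\to0}\frac{\log\big((\psi(hv)+\psi(-hv))/2\big)}{\log|h|}=\alpha_i\qquad\text{for all }v\in E_i\setminus E_{i-1}.$$

We do not decide whether some Hölder potential has a non-hyperbolic equilibrium state when $\Omega$ is not strictly convex.

### Method and quoted results

Both theorems follow from a weighted counting estimate, Proposition 7, which says that elements of $\Gamma$ with a small singular value gap are exponentially rare. Its proof combines an insertion argument, in the spirit of growth tightness [Y], with a short variant of the pivoting technique of Gouëzel [G] and Péneau [P].

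For $\Omega$ irreducible and not symmetric we use three published facts.

- **(F1)** $\Gamma\cap SL(V)$ is Zariski dense in $SL(V)$ [B2].
- **(F2)** Consequently $\Gamma$ contains an element whose eigenvalues have distinct moduli [GM].
- **(F3)** $\Gamma$ contains an element $b$ such that $b$ and $b^{-1}$ are proximal, and the open segment between their attracting points $b^+$ and $b^-$ lies in $\Omega$ [Z, Theorem 1.4]. This segment is the *axis* of $b$.

## 2. Geometry of segments

This section applies to every divisible $\Omega$. Fix a linear form $\theta_0$ that is positive on $\overline{\mathcal C}\setminus\{0\}$, and identify $\overline\Omega$ with $\overline{\mathcal C}\cap\{\theta_0=1\}$. We write $gx$ for the linear action and $g\cdot x=gx/\theta_0(gx)$ for the projective action. The symbols $\lesssim$ and $\asymp$ denote inequalities up to multiplicative constants.

Fix $o\in D$ and $R_0$ such that $D$ lies in the Hilbert ball $B(o,R_0)$. Put
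$$|g|=d(o,g\cdot o),\qquad \Gamma_T=\{g\in\Gamma:T\le|g|<T+1\}\quad(T\in\mathbb N).$$
For an invertible matrix $A$, let $r(A)=\|\Lambda^2A\|/\|A\|^2\le1$ be the ratio of its second singular value to its first. Put $\rho(x,y)=r(g(x,y))$.

The function $g(x,y)$ is $\Gamma$-invariant. Moving $x$ and $y$ by at most $R$ multiplies it on both sides by elements of a finite set. Hence such a move changes $\kappa(g(x,y))$ and $\log\rho(x,y)$ by $O_R(1)$. We use this without further comment. In particular, the choice of $D$ does not affect the theorems.

**Lemma 1.** *Implied constants may depend on $R$.*

(a) *Suppose $d(p,p')\le R$, and either $d(q,q')\le R$ or $q=q'\in\partial\Omega$. Then every point of $[p,q]\cap\Omega$ is within $R$ of $[p',q']$. Points of the two segments at equal distances from $p$ and $p'$ are within $3R$ of each other.*

(b) *For $g\in\Gamma$ and $z\in B(o,R)$ we have $\theta_0(gz)\asymp\|g\|$. Also $|g|=\frac12\log(\|g\|\|g^{-1}\|)+O(1)$.*

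(c) *If $g\cdot p\in B(o,R)$, $q\in\overline\Omega$, and $[p,q]$ meets $B(o,R)$, then $\theta_0(gq)\asymp\|g\|$.*

(d) *For $x\in[p,q]\subset\Omega$ we have $\|g(p,q)\|\asymp\|g(p,x)\|\,\|g(x,q)\|$ and $\rho(p,q)\lesssim\rho(p,x)\rho(x,q)$.*

(e) *The Euclidean diameter of $B(y,R)$ is $\lesssim\rho(o,y)$. In the situation of (a), every $x\in[p,q]\cap\Omega$ satisfies $d(x,[p',q'])\lesssim\rho(x,p)+\rho(x,q)$, where the last term is omitted if $q=q'$.*

(f) *Let $(x_t)$ be a ray ending at $\xi$. If $\xi$ is extreme, then $\rho(x_0,x_t)\to0$. Otherwise $\inf_t\rho(x_0,x_t)>0$.*

*Proof.* (a) This is a form of Crampon's convexity lemma [C1]. In the order defined by $\overline{\mathcal C}$, we can rescale the vectors $p',q'$ so that $p\le p'\le e^{2R}p$ and $q\le q'\le e^{2R}q$. These inequalities pass to positive linear combinations, which gives the first claim. The triangle inequality gives the second.

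(b) On $\overline{\mathcal C}$ we have $\theta_0\asymp\|\cdot\|$. There is $a=a(R)$ with $az\pm u\in\mathcal C$ for all unit vectors $u$. Applying $g$ gives $\|gu\|\lesssim\theta_0(gz)$, which proves the first claim. Next, $2|g|=\log(a_+a_-)$, where $a_\pm$ is the least number with $g^{\pm1}o\le a_\pm o$. Since $a_\pm\asymp\|g^{\pm1}\|$, the second claim follows.

(c) By (b),
$$\theta_0(gp)=\theta_0\big(g^{-1}(g\cdot p)\big)^{-1}\asymp\|g^{-1}\|^{-1}\lesssim\theta_0(gq).$$
For $z\in[p,q]\cap B(o,R)$ we therefore get $\|g\|\asymp\theta_0(gz)\lesssim\theta_0(gq)\lesssim\|g\|$.

(d) Translate so that $x\in D$. Put $g=\gamma_p^{-1}$ and $h=\gamma_q$, and write $q=h\cdot z$ with $z\in D$. By (b) and (c),
$$\|gh\|\asymp\theta_0(ghz)=\theta_0(gq)\,\theta_0(hz)\asymp\|g\|\|h\|.$$
The bound on $\rho$ follows because $\|\Lambda^2(\cdot)\|$ is submultiplicative.

(e) For $z,z'\in B(o,R+R_0)$, part (b) gives
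$$\|g\cdot z-g\cdot z'\|\lesssim\frac{\|gz\wedge gz'\|}{\theta_0(gz)\theta_0(gz')}\lesssim r(g).$$
Taking $g=\gamma_y$ proves the first claim.

For the second, translate so that $x\in D$. Let $x'$ divide $[p',q']$ in the Euclidean ratio in which $x$ divides $[p,q]$. Then $\|x-x'\|\lesssim\rho(x,p)+\rho(x,q)$. If this sum is below a small constant, then $d(x,x')\lesssim\|x-x'\|$. Otherwise use (a).

(f) By (a) we may take $x_0=o$. Write $x_t=uo+(1-u)\xi$. If $\xi\pm v\in\overline\Omega$ with $v\ne0$, then $x_t\pm(1-u)v/2\in B(x_t,1)$. So (e) bounds $\rho(o,x_t)$ below.

Now let $\xi$ be extreme, and let $y_t\in B(x_t,R)$. The cross-ratio formula gives $x_t-c(y_t-x_t)\in\Omega$ for some $c=c(R)>0$. Extremality then forces $y_t\to\xi$. So every limit of $\gamma_{x_t}/\|\gamma_{x_t}\|$ maps $B(o,1)$ into $\mathbb R\xi$, and hence has rank one. ∎

**The exponents of the flow.** By (b), $\lambda_0-\lambda_n=2$. Consider a line with endpoints $\xi^\pm$ and with $x_0\in D$. Part (c), applied to $\gamma_{x_t}$ and to its inverse, gives
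$$\|\gamma_{x_t}^{-1}\xi^+\|\asymp\|\gamma_{x_t}\|^{-1},\qquad \|\gamma_{x_t}^{-1}\xi^-\|\asymp\|\gamma_{x_t}^{-1}\|.\tag{1}$$
So the cocycle $\gamma_{x_t}^{-1}$ has exponents $-\lambda_0,-\lambda_n$ on $\Pi=\mathbb R\xi^+\oplus\mathbb R\xi^-$, and exponents $-\lambda_1,\dots,-\lambda_{n-1}$ on $V/\Pi$. The normal space to the orbit foliation is the tangent space $\operatorname{Hom}(\Pi,V/\Pi)$ to the space of lines. This gives the transverse exponents stated in §1.

## 3. Admissible weights

From now on $\Omega$ is irreducible and not symmetric, and $o$ and $D$ are chosen so that $o$ lies on the axis of $b$. Since $b^{\pm1}$ are proximal, there is $\chi_b>0$ with $\rho(x,y)\lesssim e^{-\chi_bd(x,y)}$ for $x,y$ on the axis. Fix a parameter $\chi\in[0,\chi_b/5]$.

Let $K\ge1$ and $1\le L\le\infty$. A segment is *$(K,L)$-good at its endpoint $p$* if
$$\rho(x,p)\le Ke^{-\chi d(x,p)}\quad\text{for all $x$ on the segment with }d(x,p)\le L.$$
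It is *$(K,L)$-good* if this holds at both endpoints. When $\chi=0$, every segment is good.

**Lemma 2.** *Let $[p,q]$ be $(K,L)$-good at $p$, and let $d(p,p'),d(q,q')\le R$. Then $[p',q']$ is $(K',L)$-good at $p'$, where $K'=K'(K,R)$ does not depend on $L$. If $d(p,q)\ge L$, the same holds for every extension of $[p',q']$ beyond $q'$.*

*Proof.* By Lemma 1(a), each point to be tested lies within $5R$ of a point $x\in[p,q]$ with $d(x,p)\le L$. ∎

For a $\Gamma$-invariant function $F:\Omega\times\Omega\to\mathbb R$, put $w(\gamma)=e^{F(o,\gamma\cdot o)}$, and $w(Z)=\sum_{\gamma\in Z}w(\gamma)$ for $Z\subset\Gamma$. Call $F$ *admissible* if the following hold.

- **(W1)** $F(p,q)=F(p,x)+F(x,q)+O(1)$ for $x\in[p,q]$.
- **(W2)** For all $K,R$ there is $C$ such that, for every finite $L\ge1$, if $[p,q]$ is $(K,L)$-good and $d(p,p'),d(q,q')\le R$, then
$$|F(p,q)-F(p',q')|\le C\big(1+d(p,q)/L^2\big).$$
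- **(W3)** $w(\{\gamma:|\gamma|\le T\})\le e^{o(T)}$.

**Lemma 3.** *Let $F(p,q)$ be the integral of $f-P(f)$ along the oriented segment $[p,q]$. Then $F$ is admissible if $f$ has the Bowen property, or if $f$ is Hölder and $\chi>0$.*

*Proof.* (W1) is clear.

For (W3), consider the directions at $o$ pointing to $\gamma\cdot o$, for $\gamma\in\Gamma_T$. Let $\delta$ be small. If two of their orbits in $HM$ stay $\delta$-close during $[0,T]$, then their lifts stay close, so $d(\gamma\cdot o,\gamma'\cdot o)\le3$. These directions therefore split into boundedly many $(T,\delta)$-separated sets. Now (W3) follows from the definition of topological pressure.

(W2) is immediate under the Bowen property. Suppose instead that $f$ is $\alpha$-Hölder and $\chi>0$. We may assume that $\ell=d(p,q)>10(R+1)$. Subdivide $[p,q]$ by points $y_j$ at distances $t_j$ from $p$, with spacings between $5(R+1)$ and $10(R+1)$. Let $y_j'$ be a point of $[p',q']$ nearest to $y_j$, except that endpoints are matched with endpoints. By Lemma 1(a), the $y_j'$ occur in order. By Lemma 1(d),(e),
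$$d(y_j,y_j')\lesssim e^{-\chi\min(t_j,L)}+e^{-\chi\min(\ell-t_j,L)}.$$
The Hilbert Finsler norm is locally Lipschitz. So, by cocompactness, $F$ is uniformly $\alpha$-Hölder on pairs of points whose distance lies in a fixed compact subset of $(0,\infty)$. Summing over $j$ gives
$$|F(p,q)-F(p',q')|\lesssim1+\ell e^{-\alpha\chi L}\lesssim1+\ell/L^2.\qquad∎$$

## 4. Concatenation and pivots

The first lemma adapts the argument of Abels, Margulis and Soifer [AMS].

**Lemma 4.** *There are a semigroup $\Sigma\subset\Gamma$, a finite set $J\subset\Gamma$, and a map $g\mapsto g^\sharp\in JgJ\cap\Sigma$ defined on $\Gamma$, with the following property. For $g_1,\dots,g_m\in\Sigma$, the segment $[o,g_1\cdots g_m\cdot o]$ contains, in order, points $y_0=o,y_1,\dots,y_m=g_1\cdots g_m\cdot o$ with*
$$d(y_j,g_1\cdots g_j\cdot o)\le1.$$
*Moreover, $|g_1\cdots g_j|$ is strictly increasing in $j$.*

*Proof.* As $N\to\infty$, we have $b^{\pm N}/\|b^{\pm N}\|\to b^\pm\otimes\theta_\mp$, where $\theta_\mp$ is a linear form that is positive at $b^\pm$ and at $o$. Choose compact neighbourhoods $U_\pm$ of $b^\pm$ in $\overline\Omega$, disjoint from $B(o,10)$. Take them so small that $\theta_\mp>0$ on $U_\pm$ and every segment from $U_-$ to $U_+$ meets $B(o,1)$. Let
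$$\Sigma=\{g\in\Gamma:\ g\cdot(U_+\cup\{o\})\subset U_+,\ \ g^{-1}\cdot(U_-\cup\{o\})\subset U_-\}.$$
This is a semigroup.

For $0<j<m$, translating the given segment by $(g_1\cdots g_j)^{-1}$ gives a segment from $U_-$ to $U_+$. This provides $y_j$. The same fact for shorter products gives
$$|g_1\cdots g_{j+1}|\ge|g_1\cdots g_j|+|g_{j+1}|-2\ge|g_1\cdots g_j|+8,$$
which proves the ordering.

Call $g$ *$\delta$-transverse* if $|\theta_-(gb^+)|\ge\delta\|g\|$ and $|\theta_+(g^{-1}b^-)|\ge\delta\|g^{-1}\|$. The limits above show that
$$b^Ngb^N\in\Sigma\quad\text{for all $\delta$-transverse $g\in\Gamma$ and all }N\ge N(\delta).\tag{2}$$
They also show that $b^N\in\Sigma$ for large $N$.

For matrices $A,B$ of norm one, the conditions
$$\theta_-(h'Ahb^+)\ne0,\qquad \theta_+(h^{-1}Bh'^{-1}b^-)\ne0$$
define a nonempty Zariski open set of pairs $(h,h')\in SL(V)^2$. By (F1), this set meets $\Gamma^2$. The set of pairs $(A,B)$ is compact, so finitely many pairs $(h,h')$ suffice, with a uniform lower bound on both quantities. Apply this to $A=g/\|g\|$ and $B=g^{-1}/\|g^{-1}\|$. One of finitely many elements $h'gh$ is then $\delta$-transverse, with $\delta$ independent of $g$. Put $g^\sharp=b^Nh'ghb^N$ with $N=N(\delta)$. ∎

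The next bound follows Bowen's argument for partition functions [Bo].

**Lemma 5.** *Let $F$ be admissible and $K\ge1$. There is $C$ such that, for all finite $L\ge1$ and all integers $\ell\ge0$, the set $G$ of $g\in\Gamma_\ell$ for which $[o,g\cdot o]$ is $(K,L)$-good satisfies $w(G)\le e^{C(1+\ell/L^2)}$.*

*Proof.* Send $(g_1,\dots,g_m)\in G^m$ to $\gamma=g_1^\sharp\cdots g_m^\sharp$. Then $|\gamma|\le m(\ell+C)$. In Lemma 4, the endpoints of $[y_{j-1},y_j]$ are within bounded distance of those of a $\Gamma$-translate of $[o,g_j\cdot o]$. So (W1) and (W2) give
$$w(\gamma)\ge e^{-Cm(1+\ell/L^2)}\prod_jw(g_j).$$

Given $\gamma$ and $g_1,\dots,g_{j-1}$, the point $y_j\in[o,\gamma\cdot o]$ is known up to bounded error. This leaves boundedly many choices for $g_j^\sharp$, and hence for $g_j$. So the map is at most $C^m$-to-one. By (W3), $w(G)^m\le e^{C'm(1+\ell/L^2)+o(m)}$. Let $m\to\infty$. ∎

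In the following lemma it is essential that the elements $g_j$ are arbitrary and that $K_0$ does not depend on $\tau$.

**Lemma 6.** *There is $K_0$ such that, for every $1\le i\le n$ and $\tau\in(0,1)$, there is a nonempty finite set $S\subset\Sigma$ with the following properties.*

(a) *For all $k\ge1$ and $g_0,\dots,g_k\in\Gamma$, independent uniform elements $s_1,\dots,s_k$ of $S$ satisfy*
$$\mathbb P\big(\Delta_i(g_0s_1g_1\cdots s_kg_k)<k\big)\le\tau^k.$$

(b) *For $s\in S$, the segment $[o,s\cdot o]$ is $(K_0,\infty)$-good.*

*Proof.* We first find $S\subset\Gamma$ satisfying (a). For this part, all matrices act on $W=\Lambda^iV$, where $r(g)=e^{-\Delta_i(g)}$. Let $m=\dim W$, and choose $N$ with $3(m/N)^{1/4}\le\tau$.

By (F2), some $a\in\Gamma$ is proximal on $W$. The group $SL(V)$ is Zariski connected and acts irreducibly on $W$ and $W^*$. So, by (F1), we can inductively choose conjugates $a_1,\dots,a_N$ of $a$ in $\Gamma$ with the following property. Their normalized even powers converge to $u_j\otimes\omega_j$, where any $m$ of the unit vectors $u_j$ span $W$, and any $m$ of the unit covectors $\omega_j$ span $W^*$.

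By compactness there is $\delta>0$ such that, for every $A\in\operatorname{End}W$, each of the inequalities
$$\|Au_j\|<\delta\|A\|,\qquad \|\omega_jA\|<\delta\|A\|$$
holds for fewer than $m$ indices $j$.

Choose $\eta>0$ with $\eta\le\delta^2/2$ and $4\eta/\delta^4\le e^{-2}$. Let $S$ consist of $N$ distinct elements, one high power of each $a_j$, such that $s/\|s\|$ is within $\eta$ of the corresponding $u_s\otimes\omega_s$. Then $r(s)\le\eta$.

Suppose that $A,B$ are invertible, $\|Au_s\|\ge\delta\|A\|$ and $\|\omega_sB\|\ge\delta\|B\|$. Then $\|AsB\|\ge\frac12\delta^2\|A\|\|s\|\|B\|$, and therefore
$$r(AsB)\le4\delta^{-4}r(A)r(s)r(B)\le e^{-2}r(A).\tag{3}$$

Put $A_j=g_0s_1\cdots s_{j-1}g_{j-1}$ for $1\le j\le k+1$. We label the indices $j=k,k-1,\dots,1$ in turn. Let $j'$ be the least index greater than $j$ already labelled *pivot*, or $k+1$ if there is none. Put $B_j=g_js_{j+1}\cdots s_{j'-1}g_{j'-1}$, so that $A_{j'}=A_js_jB_j$. Label $j$ as follows:

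- *left*, if $\|A_ju_{s_j}\|<\delta\|A_j\|$;
- otherwise *right*, if $\|\omega_{s_j}B_j\|<\delta\|B_j\|$;
- otherwise *pivot*.

By (3), $\Delta_i(A_{k+1})$ is at least twice the number of pivots. So if $\Delta_i(A_{k+1})<k$, there are at least $k/4$ left labels or at least $k/4$ right labels.

Fix one such labelling. With the labelling fixed, $A_j$ is a function of $s_1,\dots,s_{j-1}$, and $B_j$ is a function of $s_{j+1},\dots,s_k$. If we reveal the variables from left to right, each inequality required by a left label has conditional probability at most $m/N$. If we reveal them from right to left, the same holds for the inequality $\|\omega_{s_j}B_j\|<\delta\|B_j\|$ required by each right label. So this labelling occurs with probability at most $(m/N)^{k/4}$. There are at most $3^k$ labellings, which proves (a).

Property (a) persists when $S$ is multiplied on either side by a fixed element of $\Gamma$. By (F1), choose $h\in\Gamma$ such that every element of $Sh$ is $\delta'$-transverse for some $\delta'>0$. Replace $S$ by $b^{2l}Shb^{2l}$, with $l$ large. By (2), each new element
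$$s'=b^l\,(b^lshb^l)\,b^l$$
is a product of three elements of $\Sigma$. Also $|s'|\le5l|b|$ for large $l$.

By Lemma 4, $[o,s'\cdot o]$ contains a point $y$ within $1$ of $b^l\cdot o$. The segment $[o,y]$ stays within $1$ of the axis, so $\rho(x,o)\lesssim e^{-\chi_bd(x,o)}$ on it. For $x$ beyond $y$, Lemma 1(d) gives
$$\rho(x,o)\lesssim\rho(y,o)\lesssim e^{-\chi_bl|b|}\le e^{-\chi d(x,o)}.$$
The constants do not depend on $S$ or $l$. The other endpoint is treated in the same way. This proves (b). ∎

## 5. The counting estimate

For $\gamma\in\Gamma_T$, let $z_t$ be the point of $[o,\gamma\cdot o]$ at distance $t$ from $o$. Given $K$, an integer $t\in(0,T)$ is a *cut time* if both $[o,z_t]$ and $[z_t,\gamma\cdot o]$ are $(K,\infty)$-good at $z_t$. Call $\gamma$ *$K$-regular* if $[o,\gamma\cdot o]$ is $(K,\infty)$-good and there are at least $T/3$ cut times. If $\chi=0$ and $T\ge2$, every element of $\Gamma_T$ is $1$-regular.

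**Proposition 7.** *Let $F$ be admissible and $K\ge1$. There is $\varepsilon>0$ such that, for all large $T$,*
$$w\big(\{\gamma\in\Gamma_T:\ \gamma\text{ is $K$-regular and }\min_i\Delta_i(\gamma)\le\varepsilon T\}\big)\le e^{-\varepsilon T}.$$

*Proof.* It suffices to treat one index $i$. The parameters are chosen in the following order.

1. The constants $C,c,R_j,K_j$ below depend only on $F,\chi,K$ and the fixed geometric data. The value of $C$ may change from line to line.
2. Then $\tau$ is chosen small, and $S$ is given by Lemma 6.
3. Then $L$ is chosen large in terms of all these. In particular $L\ge\max_{s\in S}|s|$.
4. Finally $T\to\infty$, and $k=\lfloor T/L^2\rfloor$.

With this choice of $k$, applying (W1) and (W2) to $O(k)$ good segments of total length $O(T)$ produces a total error of at most $Ck$.

An *$(R,K')$-occurrence of $s$ in $\gamma$* is an element $Q\in\Gamma$ for which $[o,\gamma\cdot o]$ contains points $p,q$, in this order, such that:

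- $d(p,Q\cdot o)\le R$ and $d(q,Qs\cdot o)\le R$;
- $[o,p]$ is $(K',L)$-good at $p$, and $[q,\gamma\cdot o]$ is $(K',L)$-good at $q$.

Fix such points for each occurrence, and call $p$ its *position*. A subsegment of length $\ell$ contains the positions of at most $O_R(\ell+1)$ occurrences of $s$. For the values of $R$ used below, we have $d(p,q)\le|s|+2R\le2L$.

**Step 1: each $s\in S$ usually occurs often.** We find $R_2,K_2$ and $c>0$ with the following property. If $Z_s$ is the set of $K$-regular $\gamma\in\Gamma_T$ with fewer than $c\,w(s)T$ $(R_2,K_2)$-occurrences of $s$, then
$$w(Z_s)\le e^{-k}\quad\text{for large }T.\tag{4}$$

*Insertion.* For $\gamma\in Z_s$, choose cut times $t_1<\dots<t_k$ such that, with $t_0=0$ and $t_{k+1}=|\gamma|$, all differences $t_{j+1}-t_j$ are at least $L$. Since $kL\le T/L$, there are at least $(T/4)^k/k!$ choices. Put $g_j=g(z_{t_j},z_{t_{j+1}})$, so that $\gamma=g_0\cdots g_k$, and form
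$$\gamma'=g_0^\sharp\,s\,g_1^\sharp\,s\cdots s\,g_k^\sharp.$$
Then $|\gamma'|\le2T$.

Lemma 4 divides $[o,\gamma'\cdot o]$ into $2k+1$ pieces. The *old* pieces have models $[z_{t_j},z_{t_{j+1}}]$, and the *new* pieces have model $[o,s\cdot o]$. The endpoints of each piece are within a constant $R_1$ of those of a $\Gamma$-translate of its model. All models are $(\max(K,K_0),\infty)$-good. Hence
$$w(\gamma')\ge C^{-k}w(s)^kw(\gamma).\tag{5}$$
By Lemma 2, each prefix $Q_j=g_0^\sharp s\cdots sg_{j-1}^\sharp$, $1\le j\le k$, is an $(R_1,K_1)$-occurrence of $s$ in $\gamma'$, for a constant $K_1$.

*Occurrences in $\gamma'$.* We bound the number of all $(R_1,K_1)$-occurrences of $s$ in $\gamma'$. At most $CLk\le CT/L$ of them have position within $4L$ of an endpoint of a piece.

For any other occurrence, $[p,q]$ lies inside an old piece, at distance at least $2L$ from its ends. Translate this piece back to its model. By Lemmas 1(a) and 2, the occurrence becomes an $(R_2,K_2)$-occurrence of $s$ in $\gamma$, where $R_2=4R_1$ and $K_2$ depends only on $R_1$ and $K_1$. This defines $R_2$ and $K_2$.

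This correspondence is injective on each piece. Different pieces give different occurrences in $\gamma$, because the corresponding points of $[o,\gamma\cdot o]$ are at least $2L>2R_2$ apart. So, for large $L$, the number of $(R_1,K_1)$-occurrences of $s$ in $\gamma'$ is at most
$$c\,w(s)T+CT/L\le2c\,w(s)T.$$

*Multiplicity.* Given $\gamma'$, there are therefore at most $(2c\,w(s)T)^k/k!$ possibilities for the set $\{Q_j\}$. Its order is determined by the lengths $|Q_j|$. Together with $\gamma'$, it determines every $g_j^\sharp$, and hence every $g_j$ up to boundedly many choices. The $g_j$ determine $\gamma$, and they determine every $t_j$ up to boundedly many choices.

Summing (5) and using (W3), we obtain
$$w(Z_s)\,\frac{(T/4)^k}{k!}\,w(s)^k\le C^k\,\frac{(2c\,w(s)T)^k}{k!}\,e^{o(T)}.$$
Thus $w(Z_s)\le(8Cc)^ke^{o(T)}$, where $C$ does not depend on $c$. Taking $c=e^{-2}/(8C)$ proves (4).

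**Step 2: frequent occurrences usually force a gap.** From now on, occurrences are $(R_2,K_2)$-occurrences. Let $Z$ be the set of $K$-regular $\gamma\in\Gamma_T$ that lie in no $Z_s$ and satisfy $\Delta_i(\gamma)<k$.

For $\gamma\in Z$, draw $k$ independent pairs $(s,Q)$. Here $s$ is uniform in $S$, and then $Q$ is uniform among the occurrences of $s$ in $\gamma$. At each draw, the probability that the position falls within $3L$ of an earlier one is at most
$$\frac{CLk}{cT\min_{s\in S}w(s)}\le\frac12,$$
provided $L$ is large. So with probability at least $2^{-k}$, all positions are more than $3L$ apart.

Sort such an outcome by position, as $(s_1,Q_1),\dots,(s_k,Q_k)$. Each sorted outcome has probability at most
$$k!\prod_{j=1}^k\frac1{|S|\,c\,w(s_j)T}.\tag{6}$$
Put $g_0=Q_1$, $g_j=(Q_js_j)^{-1}Q_{j+1}$ for $0<j<k$, and $g_k=(Q_ks_k)^{-1}\gamma$. Then
$$\gamma=g_0s_1g_1\cdots s_kg_k.$$
The tuple $(g_0,s_1,\dots,s_k,g_k)$ determines both $\gamma$ and the sorted outcome.

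The associated points $p_1,q_1,\dots,p_k,q_k$ occur in order on $[o,\gamma\cdot o]$. The segments $[o,p_1]$, $[q_j,p_{j+1}]$ and $[q_k,\gamma\cdot o]$ are $(\max(K,K_2),L)$-good. By Lemma 2, there is a constant $K_3$ such that
$$\text{each }[o,g_j\cdot o]\text{ is $(K_3,L)$-good},\qquad\text{and}\qquad\sum_j|g_j|\le2T.\tag{7}$$
By (W1), (W2) and Lemma 6(b),
$$w(\gamma)\le C^k\prod_{j=0}^kw(g_j)\prod_{j=1}^kw(s_j).\tag{8}$$

Multiply (6) by (8). The factors $w(s_j)$ cancel. Summing over $\gamma\in Z$ and over the sorted outcomes gives
$$2^{-k}w(Z)\le k!\Big(\frac C{cT}\Big)^k\sum_{(g_j)}\ \prod_{j=0}^kw(g_j)\cdot\mathbb P\big(\Delta_i(g_0s_1\cdots s_kg_k)<k\big).$$
The sum runs over tuples satisfying (7), and the probability refers to independent uniform $s_j\in S$. By Lemma 6(a), this probability is at most $\tau^k$.

The number of possible vectors $(\lfloor|g_0|\rfloor,\dots,\lfloor|g_k|\rfloor)$ is at most
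$$\binom{2T+k+1}{k+1}\le\frac{(3T)^{k+1}}{k!}.$$
For each such vector, Lemma 5 bounds the sum of $\prod_jw(g_j)$ by $C^k$. Therefore
$$w(Z)\le3T(C_*\tau)^k,$$
where $C_*$ does not depend on $\tau$, $S$, $L$ or $T$.

Choose $\tau\le e^{-2}/C_*$. Together with (4), this shows that the $K$-regular elements of $\Gamma_T$ with $\Delta_i<k$ have total weight at most $(|S|+1)e^{-k}$ for large $T$. Since $k=\lfloor T/L^2\rfloor$, the proposition follows. ∎

## 6. Proofs of Theorem A and Corollary B

**Hyperbolicity and extreme points.** This argument applies to every divisible $\Omega$ and every ergodic $\mu$. If $\lambda_0>\lambda_1$, Lemma 1(f) shows that the forward endpoint is almost surely extreme.

Conversely, suppose the forward endpoint is almost surely extreme. By Lemma 1(d), the family $a_t=\log(C\rho(x_0,x_t))$ is subadditive for a suitable $C$. It is bounded above, and it tends to $-\infty$ almost surely by Lemma 1(f). By Fatou's lemma, $\int a_t\,d\mu<0$ for some $t$. Kingman's theorem then gives $\lambda_1-\lambda_0<0$.

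Reversing time treats the backward endpoint and $\lambda_{n-1}-\lambda_n$. So the last two conditions in Theorem A(1) are equivalent. Simplicity clearly implies hyperbolicity.

**The spectral gaps.** Let $\mu$ be ergodic. We treat two cases together.

- If $f$ has the Bowen property, take $\chi=0$.
- If $f$ is Hölder and $\mu$ is hyperbolic, take $\chi>0$ smaller than $\chi_b/5$, $\lambda_0-\lambda_1$ and $\lambda_{n-1}-\lambda_n$.

In both cases the function $F$ of Lemma 3 is admissible. By Kingman's theorem in both time directions, there is $K'$ such that the set
$$Y=\{v\in HM:\ \rho(x_t,x_0)\le K'e^{-\chi|t|}\text{ for all }t\in\mathbb Z\}$$
has measure greater than $9/10$. On $Y$ the same bound holds for real $t$, with a larger constant.

Fix $\eta>0$. Let $A_T$ be the set of $v\in Y\cap\varphi_{-T}Y$ whose orbit spends at least half of $[0,T]$ in $Y$ and which satisfy
$$\Big|\int_0^Tf(\varphi_tv)\,dt-T\int f\,d\mu\Big|\le\eta T,\qquad \|\kappa(g(x_0,x_T))-T\lambda\|\le\eta T.$$
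For large $T$ we have $\mu(A_T)\ge1/2$.

Lift $v\in A_T$ so that $x_0\in D$, and put $\gamma(v)=\gamma_{x_T}$. Then $|\gamma(v)|=T+O(1)$. By Lemmas 1(a) and 2, $\gamma(v)$ is $K$-regular for a constant $K$ independent of $\eta$ and $T$. Indeed, apart from boundedly many times near the ends, every integer within $1$ of a visit to $Y$ is a cut time. In the first case we may take $K=1$. By (W2) with $L=T$,
$$w(\gamma(v))\gtrsim\exp\Big(T\Big(\int f\,d\mu-P(f)-\eta\Big)\Big).$$

We now count the elements $\gamma(v)$. Katok's entropy formula [K], applied to an ergodic time map of the flow, gives $\delta>0$ with the following property. For large $T$, covering a set of measure at least $1/2$ requires at least $e^{(h(\mu)-\eta)T}$ Bowen balls of length $T$ and radius $\delta$.

Each fibre of $v\mapsto\gamma(v)$ is covered by a number of such balls bounded independently of $T$. To see this, partition $D$ into finitely many small cells, record the cells containing $x_0$ and $\gamma(v)^{-1}\cdot x_T$, and apply Lemma 1(a). It follows that
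$$w(\{\gamma(v):v\in A_T\})\gtrsim\exp\Big(T\Big(h(\mu)+\int f\,d\mu-P(f)-2\eta\Big)\Big).\tag{9}$$

Let $\varepsilon$ be given by Proposition 7, and suppose that $\lambda_{i-1}-\lambda_i<\varepsilon$ for some $i$. For small $\eta$, that proposition bounds the left side of (9) by $O(e^{-\varepsilon T})$. Letting $T\to\infty$ and then $\eta\to0$ gives
$$h(\mu)+\int f\,d\mu\le P(f)-\varepsilon.$$
In the first case $\varepsilon$ does not depend on $\mu$, which proves (2). In the second case this inequality is impossible for an equilibrium state, which completes the proof of (1). ∎

**Proof of Corollary B.** The first statement is Theorem A(2) with $f=0$.

If $\Omega$ is an ellipsoid, then $\lambda_1=\dots=\lambda_{n-1}=0$, so the spectrum is not simple for $n\ge3$.

In the remaining cases, no segment between two extreme points meets $\Omega$. For irreducible symmetric sets of higher rank, this is part of [Z, Theorem 1.4]. For a direct sum of two cones, every extreme ray is an extreme ray of a summand. The sum of two extreme rays can then meet the interior only if $\dim V=2$. By the first part of this section, no ergodic measure is hyperbolic in these cases. ∎

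## 7. Proof of Theorem C

In this section $\chi=0$ and
$$w(g)=\|g\|^{-n}\|g^{-1}\|,\qquad F(p,q)=\log w(g(p,q)).$$
Property (W1) follows from Lemma 1(d), and (W2) is clear.

Put $R=R_0+1$. Following Sullivan, define the *shadow* $\mathcal O(g)$ as the set of $\xi\in\partial\Omega$ such that $[o,\xi)$ meets $B(g\cdot o,R)$. The shadows of the elements of $\Gamma_T$ have multiplicity bounded independently of $T$.

Fix $r_0>0$ such that the Euclidean ball of radius $r_0$ about $o$ in the chart lies in $B(o,1)$. Since $\partial\Omega$ is bi-Lipschitz to a sphere, its balls of radius $\delta\le r_0$ have measure $\asymp\delta^{n-1}$.

### Shadows

We claim that
$$\nu(E)\asymp w(g)\,\nu(g^{-1}\cdot E)\quad\text{for Borel sets }E\subset\mathcal O(g).\tag{10}$$
The corresponding formula for periodic points appears in [B1].

Almost every $\zeta\in\partial\Omega$ has a unique supporting linear form $\theta$ with $\theta(o)=1$. The projective map $g$ has Jacobian $\theta_0(g\zeta)^{-n-1}$ at $\zeta$ in the chart. The normalized supporting form $\theta'$ at $g\cdot\zeta$ satisfies
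$$\theta'(g\cdot x)=\frac{\theta(x)}{\theta(g^{-1}o)\,\theta_0(gx)}.$$
Normalized supporting forms are uniformly comparable to the distance to their hyperplanes. Dividing the full Jacobian by the normal stretching, we find that the Jacobian along $\partial\Omega$ is $\asymp\theta_0(g\zeta)^{-n}\theta(g^{-1}o)$.

Let $\zeta\in g^{-1}\cdot\mathcal O(g)$. Then $[g^{-1}\cdot o,\zeta]$ contains a point $z\in B(o,R)$, and Lemma 1(c) gives $\theta_0(g\zeta)\asymp\|g\|$. Also
$$1\lesssim\theta(z)\le\theta(g^{-1}\cdot o)\lesssim1,$$
so $\theta(g^{-1}o)\asymp\|g^{-1}\|$. This proves (10).

Let $\zeta$ be the endpoint of the ray from $g^{-1}\cdot o$ through $o$. By the choice of $r_0$,
$$g^{-1}\cdot\mathcal O(g)\text{ contains the ball of radius $r_0$ about $\zeta$ in }\partial\Omega.\tag{11}$$
Hence $\nu(\mathcal O(g))\asymp w(g)$. Bounded multiplicity now gives $w(\Gamma_T)\lesssim1$, so $F$ is admissible.

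By Proposition 7, there is $\varepsilon>0$ such that the sets $\mathcal B_T=\{\gamma\in\Gamma_T:\min_i\Delta_i(\gamma)\le\varepsilon T\}$ satisfy
$$\nu\Big(\bigcup_{\gamma\in\mathcal B_T}\mathcal O(\gamma)\Big)\lesssim e^{-\varepsilon T}.\tag{12}$$
We may assume $\varepsilon\le1$.

### Proof of (1)

Let $X_T$ be the set of $\xi$ such that $[o,\xi)$ meets $B(\gamma\cdot o,R_0)$ for some $\gamma\in\mathcal B_T$, and let $X=\limsup_TX_T$. The gap estimate holds along rays from $o$ ending outside $X$. By Lemma 1(a), it holds for any starting point. By Lemma 1(f), points outside $X$ are extreme.

Let $\xi\in X_T$, and take $x=uo+(1-u)\xi\in B(\gamma\cdot o,R_0)$ with $\gamma\in\mathcal B_T$. The cross-ratio formula gives $u\asymp e^{-2T}$. By convexity, $\Omega$ contains the Euclidean ball of radius $ur_0$ about $x$. So if $\xi'\in\partial\Omega$ and $\|\xi'-\xi\|\le ur_0/2$, then $uo+(1-u)\xi'\in B(x,1)$, and hence $\xi'\in\mathcal O(\gamma)$.

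Thus a neighbourhood of $X_T$ of radius $\asymp e^{-2T}$ has measure $\lesssim e^{-\varepsilon T}$, by (12). So $X_T$ is covered by $O(e^{(2(n-1)-\varepsilon)T})$ balls of radius $e^{-2T}$. It follows that $\dim_HX\le n-1-\varepsilon/2$.

### Proof of (2)

We first recover Blayac's theorem [Bl2] that $\Gamma$ acts minimally on $\partial\Omega$. Let $\xi$ be extreme. By the proof of Lemma 1(f), some sequence $\gamma_j/\|\gamma_j\|$ converges to a matrix $A$ with image $\mathbb R\xi$. Given $y\in\partial\Omega$, use (F1) to choose $h\in\Gamma$ with $Ahy\ne0$. Then $\gamma_jh\cdot y\to\xi$. Extreme points are dense by (1), so every orbit is dense.

Let $E$ be an invariant Borel set with $\nu(E)>0$, and let $\eta>0$. Choose a compact set $E'\subset E$ of positive measure and an open set $U\supset E'$ with $\nu(U\setminus E')\le\eta\,\nu(E')$.

Consider the shadows $\mathcal O(\gamma)$ that meet $E'$, where $\big||\gamma|-T\big|\le R_0$ and $\gamma\notin\bigcup_j\mathcal B_j$. By (12), for large $T$ they cover at least half of $E'$ in measure. By Lemma 1(e), their diameters are $O(e^{-\varepsilon T})$, so they lie in $U$ for large $T$. Bounded multiplicity gives
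$$\sum\nu(\mathcal O(\gamma)\setminus E)\lesssim\eta\,\nu(E')\lesssim\eta\sum\nu(\mathcal O(\gamma)).$$
So one of them satisfies $\nu(\mathcal O(\gamma)\setminus E)\lesssim\eta\,w(\gamma)$.

By (10) and (11), there is a ball of radius $r_0$ in $\partial\Omega$ in which the complement of $E$ has measure $O(\eta)$. Let $\eta\to0$ and take a limit of the centres. Then $E$ has full measure in a nonempty open set. By minimality, the translates of this open set cover $\partial\Omega$, so $\nu(E)=1$.

### Proof of (3)

Identify $H\Omega$ with $\Omega\times\partial\Omega$ through the footpoint and the forward endpoint. Let $\mu_t$ be the image of $\nu$ in $HM$ under $\xi\mapsto\varphi_t(o,\xi)$. Let $\mu_+$ be a weak limit point of $\frac1T\int_0^T\mu_t\,dt$ as $T\to\infty$. It is flow-invariant. We write tildes for $\Gamma$-invariant lifts to $H\Omega$.

Let $B$ be the interior of $B(o,R)$. For open $E\subset\partial\Omega$, (10) gives
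$$\tilde\mu_t(B\times E)\le\sum_{||\gamma|-t|\le R}\nu(\mathcal O(\gamma)\cap\gamma\cdot E)\lesssim\nu(E)\sum_{||\gamma|-t|\le R}w(\gamma)\lesssim\nu(E).$$
Passing to the limit and using outer regularity, we get
$$\tilde\mu_+(B\times E)\lesssim\nu(E)\quad\text{for all Borel sets }E.\tag{13}$$

For a ray ending at an extreme point $\xi$, consider two limits: that of $\kappa(g(x_0,x_t))/t$, and that of the empirical measures of its orbit in $HM$. Their existence and their values depend only on $\xi$. For the first limit this follows from Lemma 1(a). For the second, Lemma 1(e),(f) show that two rays to $\xi$ come arbitrarily close. By Lemma 1(a), they then stay close after a time shift. Both limits are $\Gamma$-invariant Borel functions of $\xi$ where defined.

By the theorems of Kingman and Birkhoff, both limits exist $\mu_+$-almost everywhere. By (13) and (1), they exist on a set of extreme points of positive $\nu$-measure. By (2), they exist and are constant $\nu$-almost everywhere.

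By (13) again, $\mu_+$-almost all orbits equidistribute to one and the same measure. So this measure is $\mu_+$, and $\mu_+$ is ergodic. The first limit equals $\lambda(\mu_+)$, which is simple by (1).

Finally, radial projection from any point of $\Omega$ identifies the Lebesgue class on directions with the class of $\nu$. So the basin of $\mu_+$ has full Lebesgue measure.

### Proof of (4)

The link between exponents and boundary shape is due to Crampon [C2] in the strictly convex case. We give a direct proof.

Let $\xi$ be a point where $\partial\Omega$ has a unique supporting form $\theta$, up to scale, and where the first limit above equals $\lambda=\lambda(\mu_+)$. Almost every point has these properties. Use the ray $x_t=\xi+\delta_t\mathbf n$ along the inward normal $\mathbf n$, so that $\delta_t\asymp e^{-2t}$. Put $\gamma_t=\gamma_{x_t}$ and $y_t=\gamma_t^{-1}\cdot x_t\in D$. Constants may now depend on $\xi$.

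The matrices $\gamma_t^{-1}$ have bounded increments, and their singular values have exponential growth rates $-\lambda_i$. The deterministic form of Oseledets' theorem [R, §1] therefore gives a flag $V_0\subset\dots\subset V_n=V$, with $\dim V_i=i+1$ and $V_{-1}=0$, such that
$$\|\gamma_t^{-1}u\|=e^{-\lambda_it+o(t)}\quad\text{for }u\in V_i\setminus V_{i-1}.$$
By equation (1) of §2, $V_0=\mathbb R\xi$.

The form $\theta\circ\gamma_t$ is nonnegative on $\mathcal C$. Hence
$$\|\theta\circ\gamma_t\|\asymp\theta(\gamma_ty_t)=\theta_0(\gamma_ty_t)\,\theta(x_t)\asymp\|\gamma_t\|e^{-2t}=e^{\lambda_nt+o(t)}.$$
For $u\in V_{n-1}$ this gives $|\theta(u)|\le e^{(\lambda_n-\lambda_{n-1})t+o(t)}\to0$. So $V_{n-1}=\ker\theta$. The spaces $E_i=V_i\cap\ker\theta_0$, $0\le i\le n-1$, therefore form a full flag of $T_\xi\partial\Omega$.

Let $v\in E_i\setminus E_{i-1}$. The vector $\gamma_t^{-1}v$ lies in a supporting hyperplane of $\mathcal C$, so its angle with the line $\mathbb Ry_t$ is bounded below. By invariance of the Hilbert Finsler norm,
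$$\|v\|_{x_t}\asymp\frac{\|y_t\wedge\gamma_t^{-1}v\|}{\theta_0(\gamma_t^{-1}x_t)}\asymp\|\gamma_t\|\,\|\gamma_t^{-1}v\|=e^{(\lambda_0-\lambda_i)t+o(t)}.$$

On the other hand, $\|v\|_{x_t}=\frac12(1/h_t^++1/h_t^-)$, where $h_t^\pm>0$ and $x_t\pm h_t^\pm v\in\partial\Omega$. Therefore
$$h_t:=\min(h_t^+,h_t^-)=e^{-(\lambda_0-\lambda_i)t+o(t)}.$$
The function $\Psi(h)=\max(\psi(hv),\psi(-hv))$ is nondecreasing for small $h\ge0$, and $\Psi(h_t)=\delta_t\asymp e^{-2t}$ for large $t$. By monotonicity,
$$\lim_{h\to0^+}\frac{\log\Psi(h)}{\log h}=\frac2{\lambda_0-\lambda_i}=\alpha_i.$$
The average $(\psi(hv)+\psi(-hv))/2$ lies between $\Psi(h)/2$ and $\Psi(h)$. This proves (4). ∎
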